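\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[linktocpage=true]{hyperref}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\HH{\mathbf{H}}
\def\LP{\mathcal{LP}}
\def\LPi{\mathcal{LP}_\infty}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[On Jensen's theorem]{On Jensen's theorem for the differential operators of the Laguerre--P\'olya class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each function $\varphi$ of the Laguerre--P\'olya class we attach a function $\omega(v)$, the lower envelope of the curve
\[t\mapsto (f(t),f'(t)),\qquad f=-\varphi'/\varphi .\]
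Let $p$ be a real polynomial with non-real zeros $u_j\pm is_j$. We prove that every non-real zero $x+iy$ of $\varphi(D)p$ satisfies $y^2+\omega(x-u_j)\le s_j^2$ for one index $j$, or $y^2+\frac13\omega(x-u_j)\le s_j^2$ for two. Both constants are best possible. This solves the problem of Craven and Csordas of extending the disc theorems of Jensen and de Bruijn to the whole class. We determine for which $\varphi$ the zeros are confined to discs, to shrinking ellipses, or to bounded regions. We also prove a theorem of Jensen's type for every injective linear operator that preserves the reality of zeros.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

If $u_j\pm is_j$ are the non-real zeros of a real polynomial $p$, then each non-real zero $x+iy$ of $p'$ satisfies $(x-u_j)^2+y^2\le s_j^2$ for some $j$. This is Jensen's theorem (see Walsh \cite{W}, Marden \cite[\S7]{M}). Write $D$ for differentiation. De Bruijn \cite{dB} showed that for the operator $\cos(aD+b)$ the discs shrink to
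\begin{equation}\label{E:dB}
(x-u_j)^2+y^2\le s_j^2-a^2 .
\end{equation}

The functions $t$ and $\cos t$ belong to the Laguerre--P\'olya class $\LP$, which consists of the $\varphi$ for which $\varphi(D)$ preserves the reality of zeros. In 1994 Craven and Csordas \cite[Problem 4.8(2)]{CC1} asked for an analogue of Jensen's theorem for $\varphi(aD)$ with more general $\varphi\in\LP$. They later posed the question for an arbitrary $\varphi\in\LP$ other than an exponential \cite[Problem 3.29]{CC2}, and it is Problem 32 in the list \cite{AIM}.

Progress has concerned horizontal strips. Cardon \cite{C1} and Br\"and\'en and Chasse \cite{BC} gave conditions for $\varphi(D)$ to narrow a strip containing all the zeros. Recently Cardon \cite{C2} proved that this happens exactly when $\inf f'>0$, where $f=-\varphi'/\varphi$, and that the square of the half-width then drops by at least $\frac13\inf f'$. A strip carries no information about real parts, and it sees only the largest $s_j$. The theorems of Jensen and de Bruijn tie each new zero to an individual pair of old zeros, in both coordinates. As far as we know, results of that kind were available only for operators obtained by iterating these two theorems.

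We prove such a result for every $\varphi\in\LP$. Let $\omega(v)$ be the infimum of $f'$ over the real points where $f=v$ (see Definition \ref{D:omega} for the precise form), and put
\begin{equation}\label{E:J}
J_\theta(u,s)=\{x+iy\colon\ y^2+\theta\,\omega(x-u)\le s^2\}.
\end{equation}
For $\varphi(t)=t$ we have $\omega(v)=v^2$, and $J_1$ is Jensen's disc. For $\varphi(t)=\cos(at+b)$ we have $\omega(v)=a^2+v^2$, and $J_1$ is the disc \eqref{E:dB}. Our main result, Theorem \ref{T:main}, is the following.
\begin{quote}
\emph{Every non-real zero of $\varphi(D)p$ lies in one of the regions $J_1(u_j,s_j)$, or in two of the regions $J_{1/3}(u_j,s_j)$.}
\end{quote}
The regions $J_1$ cannot be reduced for any $\varphi$, and $\frac13$ cannot be replaced by a larger absolute constant.

The local problem and the strip problem have different answers. The operator attached to $\cos(\pi t)/\Gamma(t)$ narrows every strip, but it can place non-real zeros arbitrarily far from those of $p$. On the other hand, the operators attached to Bessel functions of order at least $-\frac12$ obey \eqref{E:dB} with ellipses in place of discs.

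We take three devices from Cardon \cite{C2}: exchanging the roles of $\varphi$ and $p$, testing on $e^{tx}(x^2+s^2)$, and commuting two quadratic factors so that a loss of a factor $3$ occurs only once. His estimates concern the single number $\inf f'$. The new work lies in controlling $f'$ separately on each level set of $f$.

Section \ref{S:pick} collects classical facts on Pick functions. In Section \ref{S:omega} we introduce $\omega(v)$ and characterize it by the monotonicity of a phase. Section \ref{S:inter} contains the central inequality (Proposition \ref{P:inter}): passing to an interlacing function costs at most a factor $3$ at every $v$. The main theorem is proved in Section \ref{S:main}, and its sharpness in Section \ref{S:sharp}. In Section \ref{S:shapes} we classify the operators according to the shape of their regions. Section \ref{S:ext} treats entire functions and operators that need not commute with $D$.

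\section{Pick functions and the Laguerre--P\'olya class.}\label{S:pick}

The facts recalled here can be found in Levin \cite[Chapters VII and VIII]{L}. We denote the open upper half-plane by $\HH$. The class $\LP$ consists of the functions
\[
\psi(t)=Ct^me^{at-bt^2/2}\prod_k(1-t/\alpha_k)e^{t/\alpha_k}
\]
with real $C\ne0$, $a$, $\alpha_k$, with $b\ge0$, and with $\sum\alpha_k^{-2}<\infty$. These are the non-zero locally uniform limits of real polynomials with only real zeros. We write $f_\psi=-\psi'/\psi$. Summing over all zeros $\alpha$ with multiplicity, we have
\begin{equation}\label{E:f}
\Im f_\psi(t)=b\Im t+\sum_\alpha\Im\frac1{\alpha-t},\qquad
f_\psi'(t)=b+\sum_\alpha\frac1{(\alpha-t)^2}.
\end{equation}
Since $f''_\psi=2\sum(\alpha-t)^{-3}$, on the real axis we have
\begin{equation}\label{E:f2}
|f_\psi''|\le2(f_\psi')^{3/2}.
\end{equation}

Let $\LPi$ be the set of $\psi\in\LP$ which have infinitely many zeros or have $b>0$. The remaining members of $\LP$ are polynomials multiplied by exponentials. For $\psi\in\LPi$ it follows from \eqref{E:f} that $y\Im f_\psi(iy)\to\infty$ as $y\to\infty$, and that $f_\psi$ takes every real value on $\R$.

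By a \emph{Pick function} we mean a function $h$, meromorphic in $\C$ and real on $\R$, with $\Im h\ge0$ in $\HH$. These are the functions
\begin{equation}\label{E:pick}
h(t)=A+Bt+\sum_\tau m_\tau\Bigl(\frac1{\tau-t}-\frac\tau{1+\tau^2}\Bigr)
\end{equation}
with $A,\tau\in\R$, $B\ge0$, $m_\tau>0$ and $\sum m_\tau/(1+\tau^2)<\infty$. Here $B=\lim_{y\to\infty}\Im h(iy)/y$. A non-constant Pick function maps $\HH$ into $\HH$ and increases between its poles. Its zeros and poles are real and simple, and they alternate. Integration of \eqref{E:pick} shows that a real entire $\psi\not\equiv0$ belongs to $\LP$ if and only if $f_\psi$ is a Pick function.

Let $h\not\equiv0$ be a Pick function and $E=\{r\in\R\colon h(r)<0\}$. The bounded harmonic function $\arg h$ is the Poisson integral of $\pi\mathbf 1_E$. Therefore
\begin{equation}\label{E:exp}
\frac{h'(t)}{h(t)}=\int_E\frac{dr}{(r-t)^2}
\end{equation}
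for $t\in\HH$, and by continuity for real $t$ with $0<h(t)<\infty$.

\begin{lemma}\label{L:class}
Let $\xi\in\LPi$, and let $h\not\equiv0$ be a Pick function such that $\chi=h\xi$ is entire. Then $\chi\in\LPi$. In particular $(D+v)\xi\in\LPi$ for every real $v$.
\end{lemma}

\begin{proof}
The finite left end points of the components of $E$ are the poles $\tau$ of $h$, and the finite right end points are its zeros $\gamma$. So \eqref{E:exp} gives
\[
\Im\frac{h'(t)}{h(t)}=\sum_\tau\Im\frac1{\tau-t}-\sum_\gamma\Im\frac1{\gamma-t}.
\]
Each $\tau$ is a zero of $\xi$, so the first series converges, and hence so does the second. Thus $f_\chi=f_\xi-h'/h$ satisfies the first equation in \eqref{E:f}, with the zeros of $\chi$ and the constant $b$ of $\xi$. Hence $\chi\in\LP$. The zeros and poles of $h$ alternate, so $\chi$ has infinitely many zeros if $\xi$ has. For the last assertion take $h=f_\xi-v$.
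\end{proof}

\section{The function $\omega(v)$.}\label{S:omega}

\begin{definition}\label{D:omega}
For $\psi\in\LP$ and $v\in\R$ let
\[
\omega_\psi(v)=\lim_{\varepsilon\to0^+}\inf\{f_\psi'(t)\colon t\in\R,\ \psi(t)\ne0,\ |f_\psi(t)-v|<\varepsilon\},
\]
where $\inf\emptyset=+\infty$.
\end{definition}

So $\omega_\psi$ is the largest lower semicontinuous function with $\omega_\psi(f_\psi(t))\le f_\psi'(t)$ for all real $t$ with $\psi(t)\neq0$. It does not change when $\psi$ is translated. Replacing $\psi(t)$ by $\psi(at)$ changes it into $a^2\omega_\psi(v/a)$.

\begin{example}
For $t^m$ we have $f=-m/t$ and $\omega(v)=v^2/m$. For $\cos t$ we have $f=\tan t$ and $\omega(v)=1+v^2$. For $e^{-t^2/2}$ we have $\omega(v)=1$.
\end{example}

In the rest of this section $\psi\in\LPi$ and $f=f_\psi$. For real $v$ and $c$ we put
\[
\psi_v=(D+v)\psi=(v-f)\psi,\qquad Q_{v,\lambda,c}(X)=(X+v)^2+\lambda(X+v)+c .
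\]
Then
\begin{equation}\label{E:h}
Q_{v,\lambda,c}(D)\psi=(\lambda-h_{v,c})\,\psi_v,\qquad\text{where}\quad
h_{v,c}=f_{\psi_v}-v+\frac c{f-v}.
\end{equation}
Since $f_{\psi_v}=f-f'/(f-v)$, differentiation gives
\begin{equation}\label{E:Lambda}
h_{v,c}'=\frac{f'}{(f-v)^2}\bigl(\Lambda_\psi(t,v)-c\bigr),\qquad
\Lambda_\psi(t,v)=f'+(v-f)\frac{f''}{f'}+(v-f)^2 .
\end{equation}
On the real axis, $\arctan h_{v,c}$ is the phase of $Q_{v,i,c}(D)\psi$, up to a constant and modulo $\pi$. The next Proposition says that this phase is non-decreasing precisely when $c\le\omega_\psi(v)$.

\begin{proposition}\label{P:phase}
For $\psi\in\LPi$ we have $\omega_\psi(v)=\inf\{f'(\tau)\colon f(\tau)=v\}$, and the following are equivalent:
\begin{itemize}
\item[(a)] $c\le\omega_\psi(v)$;
\item[(b)] $h_{v,c}$ is a Pick function;
\item[(c)] $c\le\Lambda_\psi(t,v)$ for all real $t$ with $\psi(t)\ne0$.
\end{itemize}
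If $c<\omega_\psi(v)$, then $h_{v,c}$ is not constant. Moreover $\omega_\psi$ is continuous, and
\begin{equation}\label{E:lip}
\sqrt{\omega_\psi(v)}\le\sqrt{f'(t)}+|v-f(t)|\qquad(t\in\R,\ \psi(t)\ne0).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ run over the solutions of $f(\tau)=v$. They are real, and there is at least one. Put $m(v)=\inf f'(\tau)$. We first prove the equivalence with $m$ in place of $\omega_\psi$.

The Pick function $g=-1/(f-v)$ has the masses $m_\tau=1/f'(\tau)$ in \eqref{E:pick}. Its constant $B$ vanishes, because $|g(iy)|/y\le1/(y\Im f(iy))\to0$. Every $\tau$ is a zero of $\psi_v$, and $h_{v,c}=f_{\psi_v}-v-cg$. Hence by \eqref{E:f}
\[
\Im h_{v,c}(t)\ge\sum_\tau\Bigl(1-\frac c{f'(\tau)}\Bigr)\Im\frac1{\tau-t},\qquad t\in\HH .
\]
So $c\le m(v)$ implies (b), and $\Im h_{v,c}>0$ in $\HH$ when $c<m(v)$. Next, (b) implies (c) by \eqref{E:Lambda} and continuity. Finally (c) implies $c\le m(v)$, since $\Lambda_\psi(\tau,v)=f'(\tau)$.

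Taking $c=m(v)$ in (c) and using \eqref{E:f2}, we get \eqref{E:lip} for $m$. Applied to the points with $f(t)=v'$, it gives $\sqrt{m(v)}\le\sqrt{m(v')}+|v-v'|$. Thus $m$ is continuous, and so $m=\omega_\psi$ by Definition \ref{D:omega}.
\end{proof}

\begin{corollary}\label{C:test}
Let $\psi\in\LPi$ and $v\in\R$.
\begin{itemize}
\item[(a)] If $c<\omega_\psi(v)$, then $Q_{v,\lambda,c}(D)\psi\in\LPi$ for all real $\lambda$.
\item[(b)] If $Q_{v,\lambda,c'}(D)\psi$ has no zeros in $\HH$ for all real $\lambda$ and all $0\le c'\le c$, then $c\le\omega_\psi(v)$.
\item[(c)] For every real $a$ we have $\omega_{(D+a)\psi}\ge\omega_\psi$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{E:h} and Lemma \ref{L:class}.

For (b) we may assume $c\ge0$. Fix $t\in\HH$. By \eqref{E:h} the number $h_{v,c'}(t)$ is not real for $0\le c'\le c$. It depends continuously on $c'$, and for $c'=0$ it equals $f_{\psi_v}(t)-v\in\HH$. So $h_{v,c}$ is a Pick function, and Proposition \ref{P:phase} applies.

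For (c) let $0\le c<\omega_\psi(v)$. Then $Q_{v,\lambda,c}(D)(D+a)\psi=(D+a)Q_{v,\lambda,c}(D)\psi$ belongs to $\LPi$ by (a) and Lemma \ref{L:class}. Now apply (b) to $(D+a)\psi$.
\end{proof}

\section{Connection of $\omega(v)$ with interlacing.}\label{S:inter}

We begin with the effect of deleting one zero.

\begin{lemma}\label{L:delete}
Let $\xi\in\LPi$. Let $\eta=\xi$, or let $\eta(t)=\xi(t)/(t-\alpha)$ where $\alpha$ is a zero of $\xi$. Then for all real $u$, and all real $t$ with $\eta(t)\ne0$,
\[
\omega_\xi(u)\le3H(t),\qquad\text{where}\quad H=f_\eta'+(u-f_\eta)^2 .
\]
\end{lemma}

\begin{proof}
For $\eta=\xi$, \eqref{E:lip} gives the inequality with $2$ in place of $3$. In the other case fix $u$ and put
\[
K=f_\eta'(t),\qquad w=u-f_\eta(t),\qquad a=\frac1{\alpha-t}.
\]
Then $H=K+w^2$, and
\[
u-f_\xi=w-a,\qquad f_\xi'=K+a^2,\qquad f_\xi''=f_\eta''+2a^3 .
\]
The function $H$ tends to $+\infty$ at the zeros of $\eta$. So its infimum is either attained, or approached along a sequence with $|t|\to\infty$. Along such a sequence $a\to0$ and $w$ is bounded, and \eqref{E:lip} yields $\omega_\xi(u)\le2\inf H$.

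Suppose then that the infimum is attained at $t_0$. Substituting
\[
\frac{f_\xi''}{f_\xi'}=2a+\frac{f_\eta''-2aK}{K+a^2}
\]
in \eqref{E:Lambda} and using Proposition \ref{P:phase}, we obtain, wherever $\xi(t)\ne0$,
\begin{equation}\label{E:key}
\omega_\xi(u)\le\Lambda_\xi(t,u)=K+w^2+\frac{(w-a)(f_\eta''-2aK)}{K+a^2}.
\end{equation}
If $t_0=\alpha$, let $t\to\alpha$. Then $|a|\to\infty$, and the last term of \eqref{E:key} tends to $2f_\eta'(t_0)\le2H(t_0)$.

If $t_0\ne\alpha$, take $t=t_0$. The equation $H'(t_0)=0$ reads $f_\eta''=2wK$. So the last term equals $2K(w-a)^2/(K+a^2)$. This is at most $2(K+w^2)$, because
\[
(K+w^2)(K+a^2)-K(w-a)^2=(K+aw)^2 .
\]
In both cases $\omega_\xi(u)\le3H(t_0)$.
\end{proof}

\begin{proposition}\label{P:inter}
Let $\xi\in\LPi$, and let $h\not\equiv0$ be a Pick function such that $\chi=h\xi$ is entire. Then $\omega_\chi(u)\ge\frac13\,\omega_\xi(u)$ for every real $u$.
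\end{proposition}

\begin{proof}
We must show that $\omega_\xi(f_\chi(t))\le3f_\chi'(t)$ for real $t$ with $\chi(t)\ne0$. Since $\omega_\xi$ is continuous, we may assume $\xi(t)\ne0$. We may also assume $h(t)>0$. Otherwise we pass to the functions $r\mapsto\xi(-r)$ and $r\mapsto-h(-r)$ at the point $-t$, which leaves both sides of the inequality unchanged.

Let $\alpha$ be the first pole of $h$ to the right of $t$. It is a zero of $\xi$. Put $a=1/(\alpha-t)$ and $\eta(r)=\xi(r)/(r-\alpha)$. If there is no such pole, put $\alpha=+\infty$, $a=0$ and $\eta=\xi$.

On $[t,\alpha)$ the function $h$ is non-decreasing, hence positive. So the map $r\mapsto\sigma=1/(r-t)$ carries $E$ onto a set $E'\subset(-\infty,a]$. By \eqref{E:exp} the measure of $E'$ is $\ell=h'(t)/h(t)$. Differentiating \eqref{E:exp} we find
\[
\Bigl(\frac{h'}h\Bigr)'(t)=\int_{E'}2\sigma\,d\sigma\le\int_{a-\ell}^a2\sigma\,d\sigma=a^2-(a-\ell)^2 .
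\]
Now $f_\chi=f_\xi-h'/h$. With $u=f_\chi(t)$ we therefore have
\[
u-f_\eta(t)=a-\ell,\qquad f_\chi'(t)\ge f_\eta'(t)+(a-\ell)^2=H(t),
\]
and Lemma \ref{L:delete} completes the proof.
\end{proof}

The following step is Cardon's commutation argument \cite{C2}, carried out at each $v$ separately.

\begin{proposition}\label{P:inv}
Let $\psi\in\LPi$, and let $u$, $\lambda$, $c$ be real with $3c<\omega_\psi(u)$. Then $\widetilde\psi=Q_{u,\lambda,c}(D)\psi$ belongs to $\LPi$, and $\omega_{\widetilde\psi}(v)\ge\omega_\psi(v)$ for all real $v$.
\end{proposition}

\begin{proof}
Since $\omega_\psi\ge0$ we have $c<\omega_\psi(u)$, so $\widetilde\psi\in\LPi$ by Corollary \ref{C:test}(a). Let $\mu$ be real, let $0\le c'<\omega_\psi(v)$, and put
\[
\chi=Q_{v,\mu,c'}(D)\psi=-(h_{v,c'}-\mu)\psi_v .
\]
By Propositions \ref{P:phase} and \ref{P:inter} and Corollary \ref{C:test}(c),
\[
\omega_\chi(u)\ge\tfrac13\omega_{\psi_v}(u)\ge\tfrac13\omega_\psi(u)>c .
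\]
Hence $Q_{v,\mu,c'}(D)\widetilde\psi=Q_{u,\lambda,c}(D)\chi$ belongs to $\LPi$ by Corollary \ref{C:test}(a). As $\mu$ and $c'$ were arbitrary, Corollary \ref{C:test}(b) gives $\omega_{\widetilde\psi}(v)\ge\omega_\psi(v)$.
\end{proof}

\section{Location of the non-real zeros.}\label{S:main}

We pass from real to complex parameters by a standard continuity argument. Let $G(\lambda_1,\dots,\lambda_N)$ be a complex polynomial of degree at most one in each variable. We let the variables range over the Riemann sphere, using homogeneous coordinates, so that putting $\lambda_k=\infty$ means taking the coefficient of $\lambda_k$. Write $\widehat\R=\R\cup\{\infty\}$ and $\Delta=\HH\cup\widehat\R$.

\begin{lemma}\label{L:multi}
Suppose that $G$ has no zeros on $\widehat\R^N$. Suppose also that for each $k$, when all the other variables are $\infty$, the zero in $\lambda_k$ lies in the open lower half-plane. Then $G$ has no zeros on $\Delta^N$.
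\end{lemma}

\begin{proof}
Assume that $G$ has no zeros on $\Delta^{k-1}\times\widehat\R^{N-k+1}$. Let the variables other than $\lambda_k$ range over the connected set $\Delta^{k-1}\times\widehat\R^{N-k}$. The zero in $\lambda_k$ is then unique, moves continuously, and avoids $\widehat\R$. It is in the lower half-plane at $(\infty,\dots,\infty)$, and therefore always. So $G$ has no zeros on $\Delta^k\times\widehat\R^{N-k}$, and we conclude by induction.
\end{proof}

From now on $\varphi\in\LP$ is fixed, $f=f_\varphi$ and $\omega=\omega_\varphi$. The regions \eqref{E:J} are closed, since $\omega$ is lower semicontinuous.

\begin{theorem}\label{T:main}
Let $\varphi\in\LP$. Let $p$ be a real polynomial with $\varphi(D)p\not\equiv0$, and let $u_j\pm is_j$, $1\le j\le n$, be its non-real zeros, listed with multiplicity. Then every non-real zero of $\varphi(D)p$ belongs to $J_1(u_j,s_j)$ for at least one index $j$, or to $J_{1/3}(u_j,s_j)$ for at least two indices $j$.

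In particular, every non-real zero $x+iy$ of $\varphi(D)p$ satisfies
\begin{equation}\label{E:union}
y^2+\tfrac13\,\omega(x-u_j)\le s_j^2\qquad\text{for some $j$.}
\end{equation}
\end{theorem}

\begin{proof}
\emph{First case: $\varphi\in\LPi$.} We may take $p$ monic. Let $r_k$ be its real zeros. Let $U$ be the set of points of $\HH$ which lie in no $J_1(u_j,s_j)$ and in at most one $J_{1/3}(u_j,s_j)$. This set is open, and by symmetry it suffices to show that $\varphi(D)p$ has no zeros there.

With $D$ acting on the variable $t$, put
\[
W(z,t)=p(z+D)\varphi(t)=\sum_m\frac{p^{(m)}(z)\,\varphi^{(m)}(t)}{m!},
\]
so that $W(z,0)=(\varphi(D)p)(z)$. Fix $z=x+iy\in U$ and $t$ with $\Im t<0$. Put $v_j=x-u_j$ and $c_j=s_j^2-y^2$. Then
\[
(z+D-u_j)^2+s_j^2=Q_{v_j,\,2iy,\,c_j}(D).
\]
Since $z\in U$, we have $c_j<\omega(v_j)$ for all $j$, and $3c_j<\omega(v_j)$ with at most one exception. Consider
\[
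G=\prod_k(D+\lambda_k)\prod_jQ_{v_j,\mu_j,c_j}(D)\,\varphi(t)
\]
as a function of the $\lambda_k$ and $\mu_j$. A factor whose parameter is $\infty$ becomes $1$ or $D+v_j$, respectively.

Let all the parameters lie in $\widehat\R$. Apply the factors to $\varphi$ one at a time, leaving the exceptional one to the end. By Lemma \ref{L:class}, Corollary \ref{C:test}(c) and Proposition \ref{P:inv}, each non-exceptional factor keeps the function in $\LPi$ and does not decrease $\omega$ anywhere. The exceptional factor also gives a member of $\LPi$, by Corollary \ref{C:test}(a) or Lemma \ref{L:class}. Since $t$ is not real, $G\ne0$.

When all parameters but one are $\infty$, the function $G$ is the remaining factor applied to some $\psi=\prod(D+v_l)\varphi$. Here $\psi\in\LPi$ and $\omega_\psi\ge\omega$. The zero in the remaining parameter is $f_\psi(t)$, or the value at $t$ of the function $h_{v_j,c_j}$ formed with $\psi$. These are values of non-constant Pick functions by Proposition \ref{P:phase}, so they lie in the lower half-plane.

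Lemma \ref{L:multi}, with $\lambda_k=z-r_k$ and $\mu_j=2iy$, now gives $W(z,t)\ne0$. Let $t\to0$ in the lower half-plane. By Hurwitz's theorem the non-zero polynomial $W(\cdot,0)$ has no zeros in $U$.

\emph{Second case: $\varphi(t)=e^{-v_0t}P(t)$ with $P$ a polynomial.} The exponential translates both the zeros and the regions by $v_0$, so we may assume $v_0=0$. If $P$ is constant, then $\omega(0)=0$ and the assertion is trivial. Otherwise put $\varphi_\varepsilon(t)=P(t)\cos\varepsilon t\in\LPi$. We claim that
\begin{equation}\label{E:liminf}
\liminf_{\varepsilon\to0^+,\ v'\to v}\omega_{\varphi_\varepsilon}(v')\ge\omega_P(v).
\end{equation}
With $w=\varepsilon\tan\varepsilon t$ we have $f_{\varphi_\varepsilon}=f_P+w$ and $f_{\varphi_\varepsilon}'\ge f_P'+w^2$. Take a sequence of pairs $(\varepsilon,t)$ with $\varepsilon\to0$ and $f_{\varphi_\varepsilon}(t)\to v$. After passing to a subsequence, either $t$ is bounded or $|t|\to\infty$. If $t$ is bounded, then $w\to0$ and $f_P(t)\to v$, so $\liminf f'_{\varphi_\varepsilon}(t)\ge\omega_P(v)$. If $|t|\to\infty$, then $f_P(t)\to0$ and $w\to v$, so $\liminf f'_{\varphi_\varepsilon}(t)\ge v^2$. But $v^2\ge\omega_P(v)$, because outside the convex hull of the zeros of $P$ we have $f_P'\le f_P^2$, and $f_P$ takes every non-zero real value there. This proves \eqref{E:liminf}.

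A non-real zero of $P(D)p$ is a limit of non-real zeros of $\varphi_\varepsilon(D)p$. By the first case, along a subsequence these satisfy the same alternative with the same indices. By \eqref{E:liminf} the corresponding inequalities pass to the limit.
\end{proof}

\section{Sharpness of the constants.}\label{S:sharp}

For polynomials with a single pair of non-real zeros, Theorem \ref{T:main} gives the region $J_1$. Cardon's test shows that this is exact for every $\varphi$.

\begin{proposition}\label{P:one}
Let $t$ be real, $\varphi(t)\ne0$ and $f'(t)<s^2$. Then $u+f(t)+i\sqrt{s^2-f'(t)}$ is a limit of zeros of non-zero polynomials $\varphi(D)p$, where $p$ is real and has only the non-real zeros $u\pm is$, both simple.

Consequently, suppose that $g\colon\R\to[0,\infty]$ is lower semicontinuous, and that $y^2+g(x-u)\le s^2$ holds at the non-real zeros of all such polynomials $\varphi(D)p$, for all $u$ and $s$. Then $g\le\omega$.
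\end{proposition}

\begin{proof}
Since $\varphi''/\varphi=f^2-f'$, we have
\[
\varphi(D)\bigl[e^{tz}((z-u)^2+s^2)\bigr]=e^{tz}\varphi(t)\bigl[(z-u-f(t))^2+s^2-f'(t)\bigr].
\]
Put $p_N(z)=(1+tz/N)^N((z-u)^2+s^2)$. Its Taylor coefficients are majorized by those of $e^{|t|z}((z+|u|)^2+s^2)$. So on each compact set $|p_N^{(k)}|\le C(1+|t|)^k$, uniformly in $N$ and $k$. By dominated convergence $\varphi(D)p_N$ tends locally uniformly to the function displayed, and Hurwitz's theorem gives the first assertion. It implies $g(f(t))\le f'(t)$ whenever $\varphi(t)\neq0$, whence $g\le\omega$.
\end{proof}

For the constant $\frac13$ we use Bessel functions. For $d>0$ let $B_d(t)$ be the Bessel function of order $\nu=\frac d2-1$, multiplied by $\Gamma(\nu+1)(2/t)^\nu$:
\[
B_d(t)=1-\frac{t^2}{2d}+\frac{t^4}{8d(d+2)}-\cdots .
\]
It is classical that $B_d\in\LPi$ and that $B_d''+\frac{d-1}tB_d'+B_d=0$. So for $\varphi=B_d$ we have
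\begin{equation}\label{E:bessel}
f'(t)+(d-1)\frac{f(t)}t=1+f(t)^2,\qquad f(0)=0,\qquad f'(0)=\frac1d .
\end{equation}

\begin{proposition}\label{P:third}
The first assertion of Theorem \ref{T:main} becomes false if $\frac13$ is replaced by any $\theta>\frac13$.
\end{proposition}

\begin{proof}
We may assume $\theta\le1$. Choose $0<d<1$ with $1/(d+2)<\theta$, and take $\varphi=B_d$. By \eqref{E:bessel}, $f'=1$ at the non-zero solutions of $f=0$, while $f'(0)>1$. Hence $\omega(0)=1$. For $p(z)=(z^2+1)(z^2+\theta)$ we compute
\[
\varphi(D)p=z^4+\Bigl(1+\theta-\frac6d\Bigr)z^2+\frac{1-d}d\Bigl(\frac1{d+2}-\theta\Bigr).
\]
The constant term is negative, so there is a zero $iy$ with $y>0$. Since $y^2+1>1$, it is not in $J_1(0,1)$. Since $y^2+\theta>\theta$, it is not in $J_\theta(0,\sqrt\theta)$, which contains $J_1(0,\sqrt\theta)$. So it lies in no region $J_1$ and in at most one region $J_\theta$.
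\end{proof}

\begin{remark}
We do not determine the best absolute constant in the weaker statement \eqref{E:union}. The functions $\cos t+c$ studied by Cardon \cite[Example 6.3]{C2} show that it is at most $\frac12$.
\end{remark}

\section{Discs, ellipses and bounded regions.}\label{S:shapes}

We can now decide which form of Jensen's theorem a given operator satisfies. Call a lower semicontinuous $g\colon\R\to[0,\infty]$ \emph{admissible} for $\varphi$ if, for every real polynomial $p$ with $\varphi(D)p\not\equiv0$, each non-real zero $x+iy$ of $\varphi(D)p$ satisfies $y^2+g(x-u_j)\le s_j^2$ for some $j$. Theorem \ref{T:main} and Proposition \ref{P:one} give
\begin{equation}\label{E:adm}
g\le\tfrac13\,\omega\quad\Longrightarrow\quad g\text{ is admissible}\quad\Longrightarrow\quad g\le\omega .
\end{equation}

\begin{corollary}\label{C:bounded}
The following are equivalent.
\begin{itemize}
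\item[(a)] There is a finite function $R(s)$ such that, for every real polynomial $p$ with $\varphi(D)p\not\equiv0$, each non-real zero $z$ of $\varphi(D)p$ satisfies $|z-u_j|\le R(s_j)$ for some $j$.
\item[(b)] $\omega(v)\to\infty$ as $|v|\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
If (b) holds, the regions $J_{1/3}(0,s)$ are bounded, and (a) follows from \eqref{E:union}. If (a) holds, Proposition \ref{P:one} shows that $|f(t)|\le R(s)$ whenever $f'(t)<s^2$. So $\omega(v)\ge s^2$ for $|v|>R(s)$.
\end{proof}

\begin{example}
For $\varphi(t)=\cos(\pi t)/\Gamma(t)$ we have $f=\pi\tan\pi t+\Gamma'/\Gamma$ and $f'\ge\pi^2$. So $\varphi(D)$ narrows every strip. But along the positive integers $f\to\infty$ and $f'\to\pi^2$, so Corollary \ref{C:bounded}(b) fails.

On the other hand, (b) holds if the zeros of $\varphi$ are unbounded in both directions and the gaps between them tend to $0$. Indeed, each set $\{f'\le M\}$ is then compact and contains no zero of $\varphi$, so $f$ is bounded on it.
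\end{example}

The closest analogue of \eqref{E:dB} is governed by the phase of $\varphi-i\varphi'$, which is $\arctan f$ modulo $\pi$. Let $\delta_\varphi$ be the infimum of the derivative of this phase:
\[
\delta_\varphi=\inf_{t\in\R,\ \varphi(t)\ne0}\frac{\varphi'^2-\varphi\varphi''}{\varphi^2+\varphi'^2}=\inf\frac{f'}{1+f^2}.
\]

\begin{corollary}\label{C:ellipse}
The function $\delta(1+v^2)$ is admissible if $0\le\delta\le\frac13\delta_\varphi$, and only if $\delta\le\delta_\varphi$. So there is a theorem with shrinking ellipses if and only if $\delta_\varphi>0$. For $a>0$ and $\varphi(aD)p\not\equiv0$, the non-real zeros of $\varphi(aD)p$ lie in the union of the sets
\begin{equation}\label{E:ellipse}
\frac{\delta_\varphi}3(x-u_j)^2+y^2\le s_j^2-\frac{\delta_\varphi}3\,a^2 .
\end{equation}
\end{corollary}

\begin{proof}
We have $\delta(1+v^2)\le\omega(v)$ for all $v$ if and only if $\delta\le\delta_\varphi$. Now use \eqref{E:adm}, and recall that the function attached to $\varphi(at)$ is $a^2\omega(v/a)$.
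\end{proof}

\begin{example}
Let $\varphi=B_d$ with $d\ge1$, and let $\pm\alpha_k$ be its zeros. Then
\[
\frac{f(t)}t=\sum_k\frac2{(\alpha_k-t)(\alpha_k+t)}\le\sum_k\Bigl(\frac1{(\alpha_k-t)^2}+\frac1{(\alpha_k+t)^2}\Bigr)=f'(t).
\]
By \eqref{E:bessel} it follows that $1+f^2\le d\,f'$, with equality at $t=0$. So \eqref{E:ellipse} holds with $\delta_\varphi=1/d$. For $d=2$ and $d=3$ the operators $B_d(aD)$ are the means
\[
\frac1\pi\int_0^\pi p(z+ia\cos\tau)\,d\tau,\qquad\frac1{2a}\int_{-a}^ap(z+i\tau)\,d\tau .
\]
\end{example}

Finally, the discs themselves occur only in the two classical cases.

\begin{corollary}\label{C:disc}
The function $v^2$ is admissible, that is, Jensen's theorem holds unchanged for $\varphi(D)$, if and only if $\varphi$ is a polynomial of degree at most one or $\varphi(t)=C\cos(at+b)$.
\end{corollary}

\begin{proof}
Sufficiency is given by the theorems of Jensen (in the form for $p'-\alpha p$) and de Bruijn.

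If $v^2$ is admissible, then $V=-\varphi''/\varphi=f'-f^2$ is non-negative on $\R$ by \eqref{E:adm}. At a multiple zero of $\varphi$ the function $V$ would tend to $-\infty$, and at a simple pole it would change sign. So $V$ is entire.

By \eqref{E:pick} we have $|V(t)|\le C(1+|t|^2)^2/|\Im t|^2$. On the circle $|t|=r\ge1$ we have $|t^2-r^2|=2r|\Im t|$, so $|(t^2-r^2)^2V(t)|\le C'r^6$ there. The maximum principle gives $V=O(r^2)$ on $|t|\le r/2$. Thus $V$ is a polynomial.

If $V$ were not constant, we would have $V(t)\ge ct^2$ for large real $t$, with $c>0$. By Sturm's comparison theorem $\varphi$ would have at least $c'r^2$ zeros in $[r,2r]$ for large $r$. This contradicts $\sum\alpha_k^{-2}<\infty$. Hence $\varphi''+a^2\varphi=0$ for some $a\ge0$.
\end{proof}

\section{Extension to entire functions and to other operators.}\label{S:ext}

Craven and Csordas considered entire functions of order less than $2$. For these we need no assumption that the zeros lie in a strip.

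\begin{proposition}
Let $\varphi\in\LP$, and let $F$ be a real entire function of order less than $2$ with non-real zeros $u_j\pm is_j$. Then $\varphi(D)F=\sum\varphi^{(k)}(0)F^{(k)}/k!$ converges locally uniformly. If it is not identically zero, its non-real zeros lie in the closure of
\[
\bigcup_jJ_1(u_j,s_j)\ \cup\ \bigcup_{j\ne l}\bigl(J_{1/3}(u_j,s_j)\cap J_{1/3}(u_l,s_l)\bigr).
\]
\end{proposition}

\begin{proof}
Choose $1<\sigma<2$ larger than the order of $F$. Write $F$ as a Hadamard product with factors $(1-z/\zeta)e^{z/\zeta}$, and let $F_N$ be obtained by keeping those with $|\zeta|\le N$. Then $F_N\to F$ locally uniformly, and $|F_N(z)|\le Ce^{C|z|^\sigma}$ uniformly in $N$. Cauchy's estimates give, for $k\ge1$ and $z$ in a compact set,
\[
|F_N^{(k)}(z)|\le k!\,C_1^kk^{-k/\sigma},\qquad|\varphi^{(k)}(0)|\le k!\,C_1^kk^{-k/2}.
\]
Since $\frac1\sigma+\frac12>1$, the series converge and $\varphi(D)F_N\to\varphi(D)F$ locally uniformly.

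Now $F_N=e^{a_Nz}p_N$, with $a_N$ real and $p_N$ a real polynomial. Hence $\varphi(D)F_N=e^{a_Nz}\varphi(D+a_N)p_N$. A translation of $\varphi$ does not change $\omega$, so Theorem \ref{T:main} and Hurwitz's theorem finish the proof.
\end{proof}

Theorem \ref{T:main} says that the general case is controlled by polynomials with one pair of non-real zeros. This remains true without translation invariance. Let $T\colon\R[X]\to\R[X]$ be linear and injective, and suppose that it maps polynomials with only real zeros to polynomials with only real zeros. Multiplier sequences without zero terms are examples. Let $K_T(u,s)$ be the closure of the set of non-real zeros of the polynomials $Tq$, where $q$ is real, has exactly one pair of non-real zeros, and this pair lies in the disc $|\zeta-u|\le s$.

\begin{theorem}\label{T:general}
Let $T$ be as above, and let $p\neq0$ be a real polynomial with non-real zeros $u_j\pm is_j$, $s_j>0$. Then the non-real zeros of $Tp$ lie in $\bigcup_jK_T(u_j,\sqrt3\,s_j)$.
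\end{theorem}

\begin{proof}
We show that $Tp$ has no zeros in $U=\HH\smallsetminus\bigcup_jK_T(u_j,\sigma_j)$ whenever $\sigma_j>\sqrt3\,s_j$ for all $j$. The theorem then follows from Hurwitz's theorem, on approximating $p$ by polynomials with slightly smaller $s_j$.

Extend $T$ complex linearly, and for $z\in\HH$ put $L(q)=(Tq)(z)$. We have $L(X+\lambda)\ne0$ for $\lambda\in\widehat\R$. So the zero in $\lambda$ lies in the same open half-plane for all $z\in\HH$. Composing $T$ with $X\mapsto-X$ if necessary, we may assume that it is the lower one.

Fix $z\in U$. Let $Q=1$, or let $Q=Q_{-u_j,\mu,c}$ with $\mu$ real and $0\le c\le\sigma_j^2$. The non-real zeros of $Q$, if any, are at distance $\sqrt c$ from $u_j$. Hence
\begin{equation}\label{E:nonzero}
L(Qr)\ne0\quad\text{for every real polynomial $r\ne0$ with only real zeros.}
\end{equation}
In particular the zero of $\lambda\mapsto L(Q\cdot(X+\lambda))$ is not real. It lies in the lower half-plane. To see this, deform $Q$, up to real factors, first to $X-u_j$ by letting $\mu\to\infty$, and then to $1$ through real linear polynomials. By Lemma \ref{L:multi} applied to $L\bigl(Q\prod_k(X+\lambda_k)\bigr)$, the polynomials
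\[
P_N(t)=L\bigl(Q\cdot(1+tX/N)^N\bigr)
\]
have all their zeros in $\HH$.

Write $P_N(t)=L(Q)\prod(1-\beta_kt)$. All the $\Im\beta_k$ have the same sign, so
\[
\sum|\beta_k|^2\le\Bigl|\sum\beta_k^2\Bigr|+2\Bigl|\sum\beta_k\Bigr|^2 .
\]
Also
\[
\log\Bigl|\frac{P_N(t)}{L(Q)}\Bigr|\le|t|\,\Bigl|\sum\beta_k\Bigr|+\frac{|t|^2}2\sum|\beta_k|^2 .
\]
The coefficients of $P_N$ converge as $N\to\infty$, so these bounds are uniform in $N$. Taking $Q=1$ we see that $\psi(t)=\sum L(X^k)t^k/k!$ is entire, and that it is holomorphic in $(z,t)\in U\times\C$. For general $Q$ we get $P_N\to Q(D)\psi$ locally uniformly.

Write $\psi=A+iB$ with $A$ and $B$ real entire, and let $\chi$ be a non-trivial real linear combination of $A$ and $B$. By the Hermite--Biehler theorem applied to $P_N$, the function $Q(D)\chi$ belongs to $\LP$ or vanishes. For $r$ as in \eqref{E:nonzero} we have $(Qr)(D)\chi\not\equiv0$. Otherwise its value and derivative at $0$ would show that $L(QrX)/L(Qr)$ is real, contrary to \eqref{E:nonzero}. Therefore $Q(D)\chi\in\LP$. Also $\chi\in\LPi$, since any other member of $\LP$ is annihilated by some $r(D)$. Corollary \ref{C:test}(b) now gives
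\[
\omega_\chi(-u_j)\ge\sigma_j^2>3s_j^2\qquad\text{for all $j$.}
\]

Fix $t$ with $\Im t<0$. By Lemma \ref{L:class}, Corollary \ref{C:test}(c) and Proposition \ref{P:inv},
\[
\prod_k(D+\lambda_k)\prod_jQ_{-u_j,\mu_j,s_j^2}(D)\,(A+\nu B)(t)\ne0
\]
for all $\lambda_k$, $\mu_j$, $\nu$ in $\widehat\R$. So the zero in $\nu$ stays in one open half-plane as the other parameters range over $\widehat\R$. When they are all $\infty$, the operator is $r(D)$ with $r=\prod_j(X-u_j)$. By Lemma \ref{L:multi} the polynomials $L(r\cdot(1+tX/N)^N)$ have all their zeros in $\HH$, and as above they converge to $r(D)\psi$. Hence
\[
|r(D)(A+iB)(t)|\ge|r(D)(A-iB)(t)| ,
\]
which shows that the zero in $\nu$ is in the lower half-plane.

Thus $\nu=i$ is never a zero. Taking $\mu_j=0$, and for $-\lambda_k$ the real zeros of $p$, we get $p(D)\psi(t)\ne0$ for $z\in U$ and $\Im t<0$. At $t=0$ this function equals $(Tp)(z)$, a non-zero polynomial. By Hurwitz's theorem $Tp$ has no zeros in $U$.
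\end{proof}

\end{document}
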